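\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CP}{{\mathbb C}{\mathbb P}}
\newcommand{\GG}{{\mathcal G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}

\begin{document}

\title[A short proof of Fan's conjecture]{A Short Proof that a Line
Arrangement whose Group is a Direct Sum of Free Groups Has No Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fan conjectured, and Eliyahu, Liberman, Schaps and Teicher proved,
that if the fundamental group of the complement of a complex line
arrangement is a direct sum of free groups, then the graph of multiple
points has no cycles. We give a short proof which uses only winding
numbers and the fact that a nontrivial element of a free group has a
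cyclic centralizer.
\end{abstract}

\maketitle

\section{Introduction}

A line arrangement $\Sigma$ is a finite set of lines in $\CP^2$ or in
$\C^2$. A basic question is how much of the combinatorics of $\Sigma$
can be read from the fundamental group of its complement. Here the
combinatorial object is Fan's graph $\GG(\Sigma)$, which joins the
points of multiplicity at least $3$ along the lines of $\Sigma$.

In 1997, Fan \cite{Fa1} proved that the group is a direct sum of free
groups whenever $\GG(\Sigma)$ is a forest, and he conjectured the
converse. Choudary, Dimca and Papadima \cite{CDP} obtained related
characterizations using isomorphisms which respect a marking of the
abelianization. Fan \cite{Fa2} treated the case of a single free group
by finding a subgroup $\Z^2$ in Arvola's presentation.

The conjecture was proved by Eliyahu, Liberman, Schaps and Teicher
\cite{ELST}. Starting from a presentation of the group $G$, they
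decompose the quotient $G_2/G_3$ of its lower central series, compute
the stabilizer of each intersection point, and identify a free direct
factor with each multiple point. Later, Williams \cite{Wi} studied
arbitrary direct decompositions of $G$ by means of characteristic and
resonance varieties.

In this paper we prove the theorem of \cite{ELST}, with no restriction
on the isomorphism, directly from the equations of the lines. Two
lines through a multiple point define a winding number $G\to\Z$. We
show that it is nonzero on just one free factor, and that two
different points never use the same factor. But the winding numbers
around a cycle add up to zero, so two of them must share a factor. No
presentation of $G$, lower central series, cohomology or product
theorem is needed.

Several of the ideas have earlier sources. The commutation argument in
Lemma \ref{factor} is essentially that of \cite[Theorem 5.1]{ELST},
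and the lemma is an elementary counterpart of the way local resonance
components are distributed among the factors in \cite{Wi}. The map to
a free group given by a multiple point is standard. Cohen, Falk and
Randell \cite{CFR} relate the cokernel of the product of these maps to
the cycles of the incidence graph, and our relation \eqref{sum} is a
simple form of this connection. The use of $\Z^2$ as an obstruction
appears in \cite{Fa2}, and Lemma \ref{torus} is a geometric form of
the nonvanishing of a cup product in the Orlik--Solomon algebra
\cite{OS}. None of these results is assumed below. Our contribution is
the short route through them, in which one explicit torus replaces the
identification of the free factors.

Section 2 fixes the notation. Sections 3 and 4 each contain one lemma,
about one intersection point and about two points respectively. The
main theorems are proved in Section 5.

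\section{Definitions and notations}

\subsection{Free groups}
We need one fact from group theory:
\begin{equation}\label{cent}
\text{\it a nontrivial element of a free group has a cyclic
centralizer.}
\end{equation}
Indeed, the centralizer is free by the Nielsen--Schreier theorem, and
it has a nontrivial center. In particular, two commuting elements of a
free group lie in a cyclic subgroup.

\subsection{Line arrangements}
Let $\Sigma$ be a line arrangement in $\CP^2$. We write
$X=\CP^2-\Sigma$ for the complement of its lines, and $G=\pi_1(X)$.

\begin{defn}
A point is \emph{multiple} if at least three lines of $\Sigma$ pass
through it. The vertices of $\GG(\Sigma)$ are the multiple points. On
each line of $\Sigma$, order the multiple points in any way and join
consecutive ones by an edge. The number of independent cycles of
$\GG(\Sigma)$ is denoted by $\beta(\Sigma)$.
\end{defn}

\begin{defn}
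Choose a linear form $\ell_L$ defining each $L\in\Sigma$. For
$L,L'\in\Sigma$, the function $\ell_L/\ell_{L'}$ maps $X$ to
$\C-\{0\}$. The \emph{winding number}
\[
w_{L,L'}:G\longrightarrow\pi_1(\C-\{0\})=\Z
\]
is the induced homomorphism.
\end{defn}

Rescaling the forms does not change $w_{L,L'}$. The winding number of
a product of functions is the sum of their winding numbers; in
particular, $w_{L',L}=-w_{L,L'}$.

\section{The winding number at a multiple point}

\begin{lem}\label{factor}
Let $L,L'\in\Sigma$ be distinct lines which meet at a multiple point
$p$. Then $w_{L,L'}\neq0$, and if $G=A\oplus B$, then $w_{L,L'}$
vanishes on $A$ or on $B$.
\end{lem}

\begin{proof}
A third line of $\Sigma$ through $p$ has the equation
$\ell_L=c\,\ell_{L'}$ with $c\neq0$. So $f=\ell_L/\ell_{L'}$ maps $X$
to $Y=\C-\{0,c\}$, and $w_{L,L'}$ factors through
\[
f_*:G\longrightarrow F=\pi_1(Y),
\]
where $F$ is free of rank $2$. Take a line $\Lambda\notin\Sigma$ which
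misses $p$. Since $f$ is the projection from $p$, it maps
$\Lambda\cap X$ homeomorphically onto $Y$ minus a finite set. Loops in
$Y$ can be pushed off a finite set, so $f_*$ is onto. In particular,
$w_{L,L'}\neq0$.

The subgroups $f_*(A)$ and $f_*(B)$ therefore generate $F$, and they
centralize each other. If $f_*(A)$ is nontrivial, then $f_*(B)$ is
cyclic by \eqref{cent}. It then commutes with itself as well as with
$f_*(A)$, so it lies in the center of $F$, which is trivial.
\end{proof}

\section{The winding numbers at two different points}

\begin{lem}\label{torus}
Let $L,L',K,K'\in\Sigma$ satisfy $L\cap L'=\{p\}$ and
$K\cap K'=\{q\}$, with $p\neq q$. Then there are commuting elements
$s,t\in G$ whose images under
$(w_{L,L'},w_{K,K'}):G\to\Z^2$ generate $\Z^2$.
\end{lem}

\begin{proof}
At most one of $L,L'$ contains $q$, and interchanging them only
changes a sign. So we may assume that $q\notin L$, and likewise that
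$p\notin K$. Then $L$ and $K$ meet at a single point $o\neq p,q$,
which lies on neither $L'$ nor $K'$. Choose affine coordinates $(x,y)$
with origin $o$, in which $\ell_L=x$ and $\ell_K=y$, and consider the
torus
\[
T=\{\,|x|=\varepsilon,\ |y|=\varepsilon^2\,\}.
\]
In these coordinates, the form of each line of $\Sigma$ is a nonzero
polynomial $a+bx+cy$. For small $\varepsilon>0$, the first nonzero
term of each of these polynomials is larger in modulus on $T$ than the
sum of the other terms. Hence $T\subset X$. Moreover, $\ell_{L'}$ and
$\ell_{K'}$ have nonzero constant terms, so each of them maps $T$ into
a disk which misses $0$.

Consequently, on loops in $T$, the numbers $w_{L,L'}$ and $w_{K,K'}$
are the winding numbers of $x$ and of $y$. Let $s,t$ be the two
coordinate circles of $T$, joined to the base point by a common path.
They commute, and their images are $(1,0)$ and $(0,1)$.
\end{proof}

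\section{Main Theorems}

\begin{thm}\label{main}
Let $\Sigma$ be a line arrangement in $\CP^2$ such that
\[
\pi_1(\CP^2-\Sigma)\cong A_1\oplus\cdots\oplus A_r\oplus\Z^l
\]
with $A_1,\dots,A_r$ free. Then $\beta(\Sigma)=0$.
\end{thm}

\begin{proof}
We regard $\Z^l$ as $l$ more free factors. Suppose that $\GG(\Sigma)$
contains a simple closed path. The edges on one line form no cycle, so
this path uses more than one line. Let $p_1,\dots,p_k$ be, in order,
the vertices at which it changes lines, say from $L_{j-1}$ to $L_j$ at
$p_j$, where $L_0=L_k$. These are distinct multiple points. Put
$w_j=w_{L_j,L_{j-1}}$. The product of the functions
$\ell_{L_j}/\ell_{L_{j-1}}$ is $1$, so
\begin{equation}\label{sum}
w_1+\cdots+w_k=0.
\end{equation}

By Lemma \ref{factor}, $w_1$ is nonzero, so it is nonzero on one of
the free factors. Call this factor $A$ and write $G=A\oplus B$. By
\eqref{sum}, some $w_j$ with $j\neq1$ is also nonzero on $A$. By Lemma
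\ref{factor}, both $w_1$ and $w_j$ vanish on $B$.

Since $p_1\neq p_j$, Lemma \ref{torus} gives commuting elements
$s,t\in G$ whose images under $(w_1,w_j)$ generate $\Z^2$. Their
components in $A$ also commute, and have the same images. But $A$ is
free, so these components lie in a cyclic subgroup, which cannot map
onto $\Z^2$. This is a contradiction.
\end{proof}

For an arrangement $\Sigma$ in $\C^2$, let $\Sigma^*$ consist of the
projective closures of its lines together with the line at infinity.
As in \cite{ELST}, put $\beta(\Sigma)=\beta(\Sigma^*)$. If no two
lines of $\Sigma$ are parallel, there are no multiple points at
infinity, so this is the number of independent cycles in the graph of
affine multiple points.

\begin{thm}\label{affine}
Let $\Sigma$ be a line arrangement in $\C^2$, with or without parallel
lines. If $\pi_1(\C^2-\Sigma)$ is a direct sum of free groups and a
free abelian group, then $\beta(\Sigma)=0$.
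\end{thm}

\begin{proof}
Apply Theorem \ref{main} to $\CP^2-\Sigma^*=\C^2-\Sigma$.
\end{proof}

Theorems \ref{main} and \ref{affine} contain Theorems 6.2 and 6.1 of
\cite{ELST}, respectively.

\begin{rmrk}
The same proof shows more: $\beta(\Sigma)=0$ as soon as some subgroup
$H$ of finite index in $G$ is a direct sum of groups which do not
contain $\Z^2$. Indeed, $f_*(H)$ has finite index in $F$, so it is a
nonabelian free group, and Lemma \ref{factor} holds for $H$. Replace
$s$ and $t$ by positive powers which lie in $H$. Their components in
$A$ commute and have linearly independent images in $\Z^2$, so they
generate a copy of $\Z^2$ in $A$, a contradiction.
\end{rmrk}

\end{document}
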